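\documentclass[pra,twocolumn,longbibliography]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Dq}{\tilde{D}_1}
\newcommand{\aDq}{\big\langle\tilde{D}_1\big\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bmm}{\boldsymbol{m}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Speed limits on the routes to quantum chaos in the Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
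Exact diagonalization has singled out trajectories at fixed density $n\lesssim1$ as the fastest route to quantum chaos in the Bose-Hubbard chain. We treat this question analytically, without assuming chaos or thermalization. We prove that at any fixed density and scaled tunneling strength, the fractal dimension of typical eigenstates halfway between the spectral edges stays bounded away from one, so that this route never reaches the random matrix limit. For energies that instead follow the bulk of the density of states, we obtain the sharp asymptotics of the entropy deficit of the mean eigenstate intensity in Fock space, uniformly in the interaction and for all densities $n\gg L^{-1/10}$, where $L$ is the system size. For narrow windows and fixed scaled tunneling, the deficit is $1/(8L)$ at the maximum of the density of states, whatever the particle number. It drops to order $L^{-2}$ at the inflection points, and no choice of density or interaction in this range improves on that order.
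\end{abstract}
\maketitle

\section{Introduction}

Chaos in a many-particle quantum system is diagnosed by comparing its levels and eigenvectors with random matrix theory (RMT) \cite{Haake}, and by following the comparison as the Hilbert space dimension $\NN$ grows. For $N$ bosons on $L$ sites there are many ways to let $\NN\to\infty$, and the outcome may depend on the path taken.

The Bose-Hubbard Hamiltonian (BHH) has a well documented chaotic phase \cite{Kolovsky,Pausch2020,Pausch2021}. Pausch, Buchleitner, Carnio and Rodr\'iguez \cite{Optimal} compared different paths numerically, for $\NN\lesssim2\times10^6$, at a fixed scaled tunneling strength and at the midpoint of the spectrum. They concluded that fixed densities $1/2\lesssim n\lesssim1$ give the fastest route to the Gaussian orthogonal ensemble (GOE), and that $N\to\infty$ at fixed $L$ is slower. At fixed density, their data indicate that the fractal dimension $\Dq$ tends to one with the same leading correction as for the GOE. Later work has addressed other energy trajectories \cite{Seed}, tilted lattices \cite{Tilted} and eigenstate entanglement \cite{Medos}. To our knowledge, the asymptotic behaviour of $\Dq$ along these routes has only been extrapolated from small systems.

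Several general mechanisms for deviations from RMT are known \cite{Backer,Huang}. Vanhala, J\"arvelin and Ojanen \cite{Vanhala} bound fractal dimensions by few-body observables, and invoke eigenstate thermalization to explain why they fall below one at finite temperature. For random two-body ensembles, Kaplan and Papenbrock \cite{Kaplan} and Kota and Sahu \cite{Kota} derived formulas for participation ratios and entropies by assuming Gaussian local densities of states and Porter-Thomas fluctuations. Gaussianity of the local density of states is a theorem for product states \cite{Hartmann,Rai}, but only with errors at least as large as the effects of interest here.

Here, we prove two results for the clean BHH. The first shows that the extrapolation of Refs.~\cite{Pausch2020,Optimal} fails: along the proposed optimal route, $\aDq$ does not converge to one. The second is an asymptotically exact formula for the non-uniformity of the mean eigenstate intensity, as a function of $N$, $L$, interaction and energy. It ranks the routes quantitatively, identifies one that is parametrically faster than following the maximum of the density of states, and gives a matching speed limit.

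Section~\ref{sec:model} introduces the model and the figures of merit. Trajectories at fixed scaled energy are treated in Sec.~\ref{sec:fixed}, and the routes through the spectral bulk are compared in Sec.~\ref{sec:routes}. We conclude in Sec.~\ref{sec:conclusions}. The proofs are given in the appendices.

\section{Characterization of the distance to random matrix theory}
\label{sec:model}

We consider $H=T+V$ with hard walls,
\begin{equation}
T=-J\sum_{j=1}^{L-1}\big(a_j^\dagger a_{j+1}+\mathrm{h.c.}\big),\quad
V=U\sum_{j=1}^L\binom{n_j}{2},
\end{equation}
with $U>0$, and set $J=1$. As in Ref.~\cite{Optimal}, we work in the subspace $\mathcal H^-$ that is odd under the reflection $\Pi$. It has dimension $\NN$ and basis $\ket\alpha=(1-\Pi)\ket{\bn}/\sqrt2$, where $\bn=(n_1,\dots,n_L)\neq\Pi\bn$. The density, scaled tunneling strength and scaled energy are
\begin{equation}
n=\frac NL,\qquad \eta=\frac{J}{UN},\qquad \eps=\frac{E-E_{\min}}{E_{\max}-E_{\min}} .
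\end{equation}
At fixed density, $\ln\NN=Ls(n)+O(\ln L)$, where
\begin{equation}
s(n)=(1+n)\ln(1+n)-n\ln n
\end{equation}
is the entropy of the geometric law $g(k)=n^k/(1+n)^{k+1}$. This law has variance $v=n(n+1)$. We write $KL(p,p')=\sum p\ln(p/p')$, and $A\simeq B$ means $A/B\to1$.

The finite-size fractal dimension of a normalized state is
\begin{equation}
\Dq=-\frac1{\ln\NN}\sum_\alpha|\psi(\alpha)|^2\ln|\psi(\alpha)|^2 .
\end{equation}
For the GOE, $\aDq_{\rm GOE}=1-[c_1+O(\NN^{-1})]/\ln\NN$, with $c_1\approx0.7296$ the mean of $Z^2\ln Z^2$ for a standard normal $Z$ \cite{Pausch2020}. The distance studied in Ref.~\cite{Optimal} is $\delta_1=\aDq_{\rm GOE}-\aDq$.

An energy window assigns weights $q_k$, with $\sum_kq_k=1$, to the eigenstates $\psi_k$. We define its \emph{envelope} $w$ and \emph{envelope deficit} $\Delta$ by
\begin{equation}
w(\alpha)=\NN\sum_kq_k|\psi_k(\alpha)|^2,\quad
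\Delta=\frac1\NN\sum_\alpha w\ln w .
\label{eq:Delta}
\end{equation}
Averaging $\Dq$ with the same weights gives the identity
\begin{equation}
\big(1-\aDq\big)\ln\NN=\Delta+K ,
\label{eq:split}
\end{equation}
where $K=\sum_kq_kKL(|\psi_k|^2,w/\NN)\geq0$ measures the fluctuations about the envelope. For the windows of Sec.~\ref{sec:routes}, $\sum_kq_k^2=O(\NN^{-1})$, and GOE eigenvectors would give $\Delta=O(\NN^{-1})$ on average. Thus $\Delta$ is itself an RMT benchmark.

It is also the part of $\delta_1$ that survives when the fluctuations are perfectly Gaussian. Consider the random wave $\Psi=\sum_k\sqrt{q_k}Z_k\psi_k$ \cite{Berry,Schoeppl}, with independent standard normal $Z_k$. Each $\Psi(\alpha)$ is Gaussian with variance $w(\alpha)/\NN$, so $-\sum_\alpha\Psi^2\ln\Psi^2$ has mean $\ln\NN-\Delta-c_1$. Since $\|\Psi\|^2$ has mean $1$ and variance $2\sum_kq_k^2$, the normalized random wave obeys
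\begin{equation}
\delta_1=\Delta/\ln\NN+O(\NN^{-1/2}).
\label{eq:rw}
\end{equation}
For the true eigenstates, Eq.~\eqref{eq:rw} requires the usual chaos hypothesis $K=c_1$ in narrow windows. Neither theorem below uses this hypothesis.

\section{Trajectories at fixed density and fixed scaled energy}
\label{sec:fixed}

At fixed $n$ and $\eta$, the interaction $U$ is of order $1/N$, and a typical eigenstate stores its energy $E=\omega N$ in the tunneling term. This requires coherence between neighbouring sites, which for bosons entails bunching. The relevant law $g_\omega(k,l)$ of two adjacent occupations is defined, for $|\omega|<2$, by
\begin{multline}
\sum_{k,l\ge0}g_\omega(k,l)(1-t)^k(1-t')^l\\
=\big[(1+nt)(1+nt')-\tfrac14n^2\omega^2tt'\big]^{-1}.
\label{eq:gomega}
\end{multline}
Both marginals equal $g$. Let $I(n,\omega)=KL(g_\omega,g\otimes g)$ be the mutual information. The indicators of $k=0$ and $l=0$ have covariance at least $n^2\omega^2/[4(1+n)^4]$. Pinsker's inequality bounds $I$ from below by eight times the squared covariance, so
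\begin{equation}
I(n,\omega)\geq\frac{n^4\omega^4}{2(1+n)^8}.
\label{eq:pinsker}
\end{equation}

\begin{theorem}
\label{thm:fixed}
Fix $n>0$, $\eta>0$ and $\omega>-2$ with $\omega\neq0$, and let $L\to\infty$. Consider the eigenstates in $\mathcal H^-$ with $|E-E_L|\le\Gamma_L$, where $E_L/N\to\omega$, $\Gamma_L\to\infty$ and $\Gamma_L/N\to0$. There are $\kappa,c>0$ such that, for large $L$, all but a fraction at most $e^{-cL}$ of them satisfy
\begin{equation}
\Dq\le1-\kappa .
\end{equation}
If $\omega\le4\eta/(1+4\eta)$, this holds for every $\kappa<I(n,\omega)/s(n)$.
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. The window may be very narrow, since its width in $\eps$ need only exceed $1/N$ by a diverging factor.

It remains to locate $\eps=1/2$ on the $\omega$ axis. We have $E_{\min}/N\to-2$. Indeed $H\ge-2N$, and this is saturated to leading order by $N-1$ bosons in the lowest standing wave and one in the next [see Eq.~\eqref{eq:Vbound}]. For the upper edge, place all bosons in a normalized orbital $\varphi$ of fixed finite support and antisymmetrize under $\Pi$. This gives
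\begin{equation}
\liminf\frac{E_{\max}}N\ge-2\sum_j\varphi_j\varphi_{j+1}+\frac1{2\eta}\sum_j\varphi_j^4 .
\label{eq:trial}
\end{equation}
For $\varphi_j\propto(-1)^j\sin[\pi j/(\ell+1)]$ on $\ell$ sites, the right side is at least $2-\pi^2/\ell^2+1/(2\eta\ell)$, which exceeds $2$ when $\ell>2\pi^2\eta$. Hence $\eps=1/2$ corresponds to a strictly positive $\omega$ for every $\eta$.

For an upper bound, write $H$ as $(N-1)^{-1}$ times the sum, over all pairs of particles, of the two-particle BHH with interaction $U(N-1)\le1/\eta$ \cite{HallPost}. Each term is bounded by the energy $(16+\eta^{-2})^{1/2}$ of the repulsively bound pair \cite{Winkler}, so $E_{\max}\le N(4+\eta^{-2}/4)^{1/2}$.

Reference~\cite{Optimal} works around $\eta=1/4$. There, $\varphi=(-1,4,-1)/\sqrt{18}$ gives $67/27$ in Eq.~\eqref{eq:trial}. At $\eps=1/2$, every limit point of $E/N$ therefore obeys $13/54\le\omega\le\sqrt2-1$, which is below the threshold $4\eta/(1+4\eta)=1/2$. Applying Theorem~\ref{thm:fixed} along subsequences yields the following.

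\begin{corollary}
For every fixed $n$ and $\eta$, the average over such windows centred at $\eps=1/2$ satisfies $\limsup\aDq<1$. At $\eta=1/4$,
\begin{equation}
\liminf_{L\to\infty}\delta_1\ge\Big(\frac{13}{54}\Big)^4\frac{n^4}{2(1+n)^8s(n)}>0 .
\label{eq:cor}
\end{equation}
\end{corollary}

Thus $\delta_1$ does not vanish along the route identified as optimal. At fixed $L$, the data of Ref.~\cite{Optimal} indicate $\delta_1\sim1/\ln\NN\to0$. If that behaviour persists, the ranking of the two routes at $\eps=1/2$ is eventually reversed. There is no conflict with the numerical data themselves. The bound \eqref{eq:cor} is about $5\times10^{-6}$ at $n=1$, and we estimate below that the effect emerges only for $L$ of order $10^2$.

\section{Dependence on $\boldsymbol N$, $\boldsymbol L$, interaction and energy in the spectral bulk}
\label{sec:routes}

Theorem~\ref{thm:fixed} shows that the target energy should follow the density of states rather than the spectral edges. Let $\E$ denote the uniform average over all Fock configurations with $N$ bosons, and let
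\begin{equation}
W(\bn)=\braket{\bn|T^2|\bn}=\sum_{j=1}^{L-1}(2n_jn_{j+1}+n_j+n_{j+1}).
\end{equation}
The density of states has mean $\bar E=\E V=UN(N-1)/(L+1)$ and variance $\sigma^2=\E W+\var V$. The share of this variance due to the interaction is $\lambda=\var V/\sigma^2$. Appendix~\ref{app:stat} gives $\E W\simeq2vL$ and $\var V\simeq U^2v^2L$, so
\begin{equation}
\frac\lambda{1-\lambda}\simeq\frac{U^2v}{2}=\frac{1+1/n}{2\eta^2L^2}.
\label{eq:lambda}
\end{equation}
We use Gaussian windows $q_k\propto f[(E_k-\bar E)/\sigma]$, with
\begin{equation}
f(z)=\frac1{\sqrt{1-\nu}}\exp\Big[\frac{z^2}2-\frac{(z-x)^2}{2(1-\nu)}\Big]
\end{equation}
and $0<\nu<1$. Applied to a Gaussian density of states, $f$ selects energies with mean $\bar E+x\sigma$ and variance $(1-\nu)\sigma^2$. Narrow windows correspond to $\nu\to1$, taken after $L\to\infty$.

\begin{theorem}
\label{thm:law}
Fix $\nu\in(0,1)$. Along any sequence of systems with $L\to\infty$, $Ln^{10}\to\infty$, arbitrary $U>0$ and bounded $x$,
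\begin{equation}
\Delta\simeq\frac{\lambda x^2-\nu\lambda-\ln(1-\nu\lambda)}2
+\frac{(x^2-\nu)^2}{8L}+\frac{\nu^4}{16L^2}.
\label{eq:law}
\end{equation}
\end{theorem}

The proof occupies Appendices~\ref{app:stat}--\ref{app:law}. At $\nu=1$, the first term is the one obtained heuristically by Kota and Sahu \cite{Kota}. The energy dependence of the second was found, also heuristically, by Kaplan and Papenbrock \cite{Kaplan} for the inverse participation ratio. The new content is a proof for a deterministic Hamiltonian, the coefficient $1/(8L)$ that does not depend on $N$, and the third term, which decides the optimization.

Because the sequence is arbitrary, Eq.~\eqref{eq:law} is uniform in $N$. In particular, it describes $N\to\infty$ at any large fixed $L$, with a relative error that vanishes as $L$ grows. All three terms are non-negative, which allows the routes to be compared directly.

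\emph{Constant $L$ versus constant density.} At fixed $\eta$ and at the maximum of the density of states, $x=0$, the second term dominates and $\Delta\simeq\nu^2/(8L)$. Adding bosons at constant $L$ therefore does not help: $\Delta$ saturates. At constant density,
\begin{equation}
\Delta\simeq\frac{\nu^2s(n)}{8\ln\NN}.
\label{eq:fixedn}
\end{equation}
Through Eq.~\eqref{eq:rw}, these results account for the $1/\ln\NN$ decay of $\delta_1$ seen at fixed $L$ \cite{Optimal}. They also supply the coefficient of the $1/\ln^2\NN$ correction inferred at unit density in Ref.~\cite{Pausch2020}. That work reports $\delta_1=8\times10^{-4}$ for $\NN\approx2.6\times10^6$, which for hard walls means $L=N=13$. The parameter-free value $1/(8L\ln\NN)$ is $6.5\times10^{-4}$.

\emph{Filling factor.} The function $s(n)$ is increasing and vanishes as $n\to0$, so no fixed density minimizes Eq.~\eqref{eq:fixedn}. This agrees with the observed decrease of $\delta_1$ towards lower fillings \cite{Optimal}. The dilute routes $n=L^{-\beta}$ with $0<\beta<1/10$ have $\ln\NN\simeq\beta L^{1-\beta}\ln L$, and hence $\Delta=(\ln\NN)^{-1/(1-\beta)+o(1)}$. They beat every fixed density by a power of $\ln\NN$. Interacting configurations still dominate on these routes, since the fraction of configurations without multiple occupancy is at most $e^{-N(N-1)/2L}$.

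\emph{Interaction.} If $J/U$ is fixed instead of $\eta$, then at constant density $\lambda$ has a positive limit, and so does $\Delta$. The envelope flattens only if $U^2v\to0$.

\emph{Energy.} The second term of Eq.~\eqref{eq:law} vanishes at $x^2=\nu$. For narrow windows these are the inflection points $\bar E\pm\sigma$ of the density of states. There, at fixed $n$ and $\eta$,
\begin{equation}
\Delta\simeq\Big[\frac{\nu(1+1/n)}{4\eta^2}+\frac{\nu^4}{16}\Big]\frac{s(n)^2}{\ln^2\NN},
\label{eq:best}
\end{equation}
which is smaller than Eq.~\eqref{eq:fixedn} by a factor of order $\ln\NN$. The reason is that the weight of a Gaussian at its inflection point is insensitive, to first order, to its width, and the width $\sqrt{W(\bn)}$ is what mainly distinguishes one Fock state from another. No further order in $L$ can be gained, because the third term imposes the speed limit
\begin{equation}
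\liminf L^2\Delta\ge\nu^4/16
\label{eq:limit}
\end{equation}
on every sequence covered by the theorem. The constant is attained for $x^2=\nu$ and $\eta^2n/(1+n)\to\infty$.

Finally, a fixed energy per particle $\omega\ne0$ means $x^2\simeq Ln\omega^2/[2(1+n)]$. For $n=1$ and $\omega\approx1/4$ this reaches unity at $L\approx64$. This rough estimate suggests where the route at $\eps=1/2$ leaves the spectral bulk and Theorem~\ref{thm:fixed} takes over.

\section{Conclusions}
\label{sec:conclusions}

We have shown that fixing the density, the scaled tunneling strength and $\eps=1/2$ does not lead to ergodic eigenstates: their mean fractal dimension stays below one for every $n$ and $\eta$. Within the spectral bulk, the entropy deficit of the envelope follows the single law \eqref{eq:law}. At fixed $\eta$ it saturates at constant $L$. At constant density it decays as $1/\ln\NN$ at the maximum of the density of states, and as $1/\ln^2\NN$ at the inflection points, where it attains the best possible order in $L$.

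These results have a definite scope. Theorem~\ref{thm:fixed} allows an exponentially small fraction of exceptional eigenstates. Theorem~\ref{thm:law} is unconditional for $\Delta$, but converting it into $\delta_1$ for true eigenstates requires Porter-Thomas fluctuations, which we have not proved. A flat envelope is necessary for GOE behaviour, but not sufficient: Eq.~\eqref{eq:law} holds even as $U\to0$, where the model becomes integrable. We make no claim about level statistics or about $\var(\Dq)$, from which Ref.~\cite{Optimal} extracted its optimal range of densities. How far $n$ and $U$ can be lowered while keeping the fluctuations Gaussian remains open.

\appendix

\section{Proof of Theorem~\ref{thm:fixed}}
\label{app:fixed}

Constants in this appendix may depend on $n$, $\eta$ and $\omega$. For $\psi\in\mathcal H^-$, the distribution $p_\psi(\bn)=|\braket{\bn|\psi}|^2$ has entropy $\Dq\ln\NN+\ln2$. Since $g^{\otimes L}(\bn)=e^{-Ls(n)}$ for every configuration with $N$ bosons,
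\begin{equation}
\mathcal K:=KL(p_\psi,g^{\otimes L})=Ls(n)(1-\Dq)+O(\ln L).
\end{equation}
We must bound $\mathcal K$ from below. We use the variational inequality
\begin{equation}
\mathcal K\ge\langle Z\rangle_\psi-\ln\E_ge^{Z},
\label{eq:DV}
\end{equation}
valid for any function $Z(\bn)$, where $\E_g$ refers to $g^{\otimes L}$. We also use
\begin{equation}
0\le V\le\frac{n_{\max}}{2\eta}\le\frac N{2\eta},\qquad n_{\max}=\max_jn_j .
\label{eq:Vmax}
\end{equation}
Steps 1--5 treat $|\omega|<2$, and step 6 treats $\omega\ge2$.

\emph{1. Reference state.} Let $\omega_k=-2\cos k$, and let $\int$ denote the average over $k\in[0,\pi]$. Minimize the convex function
\begin{equation}
n(\mu-\beta\omega)-\textstyle\int\ln(1-e^{\beta\omega_k-\mu})
\end{equation}
over $\mu\ge2|\beta|$. It diverges at infinity and at the origin, and its $\mu$-derivative is $-\infty$ on the boundary. The minimum $\Sigma$ is therefore attained at some $\mu>2|\beta|$. There, $\bar n_k=(e^{\mu-\beta\omega_k}-1)^{-1}$ obeys $\int\bar n_k=n$ and $\int\omega_k\bar n_k=n\omega$, and $\beta$ has the sign of $\omega$. As a minimum of affine functions, $\Sigma$ is concave and hence continuous in $n$.

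Let $\varrho\propto e^{\beta T-\mu\sum_jn_j}$ be the normalized state on the Fock space with all particle numbers. On the $N$-particle space,
\begin{equation}
\varrho=\exp[-L\Sigma+\beta(T-\omega N)+o(L)].
\label{eq:rho}
\end{equation}
The state $\varrho$ is a Gaussian mixture of coherent states with amplitudes $z_j$. Their covariance matrix has norm at most $(e^{\mu-2|\beta|}-1)^{-1}$. For all but $o(L)$ sites, its diagonal and nearest-neighbour entries tend to $n$ and $-n\omega/2$. Given $z$, the $n_j$ are independent Poisson variables with means $|z_j|^2$. Averaging $e^{-t|z_j|^2-t'|z_{j+1}|^2}$ thus gives Eq.~\eqref{eq:gomega} in the limit.

Let $F_{kl}(\bn)$ be the fraction of bonds with occupations $(k,l)$. Changing one $n_j$ changes it by $O(1/L)$, and its conditional mean given $z$ is Lipschitz in $z$ with constant $O(L^{-1/2})$. The bounded differences inequality and Gaussian concentration \cite{BLM} give, for each $k$, $l$ and $\vartheta>0$, a constant $c_0>0$ with
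\begin{equation}
\tr(\varrho\chi)\le e^{-c_0L}
\label{eq:conc}
\end{equation}
for large $L$. Here $\chi$ projects onto the configurations with $|F_{kl}-g_\omega(k,l)|>\vartheta$.

\emph{2. The window contains at least $e^{L\Sigma-o(L)}$ eigenstates.} Take the reference state at density $(1-\delta)n$ and the same $\omega$, and call its entropy $\Sigma_\delta$. Its standing-wave occupations are independent. By the law of large numbers and the analogue of Eq.~\eqref{eq:rho}, there are at least $e^{L\Sigma_\delta-o(L)}$ standing-wave Fock states with $(1-\delta)N+o(L)$ bosons and kinetic energy $(1-\delta)N\omega+o(L)$.

Since $|\omega|<2$, the missing bosons can be shared between the lowest and highest modes, with at least one in the lowest, so that $|T-E_L|\le3$. If necessary, move one boson from the lowest mode to the second to make the state odd. Only three occupations have changed, so each resulting state $\Phi$ arises at most $(N+1)^3$ times.

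All standing waves have intensity at most $2/L$ on each site. Expanding $a_j^p$ in these modes gives $\|a_j^p\Phi\|^2\le p!\,(2n)^p$, and hence
\begin{equation}
\|V\Phi\|\le CUL\le C'.
\label{eq:Vbound}
\end{equation}
So $\|(H-E_L)\Phi\|$ is bounded, and for large $L$ each $\Phi$ has weight at least $1/2$ in the window. The $\Phi$ are orthonormal, so the window contains at least half as many eigenstates. Letting $\delta\to0$ proves the claim.

\emph{3. Eigenstates with little interaction energy.} Call an eigenstate in the window \emph{tame} if $\langle V\rangle_\psi\le\delta N$. By Eq.~\eqref{eq:Vmax}, it satisfies
\begin{equation}
\|(T-\omega N)\psi\|\le N\sqrt{\delta/2\eta}+o(N).
\end{equation}
If $P$ projects onto the $N$-particle states with $|T-\omega N|\le\delta^{1/4}N$, then $\|(1-P)\psi\|\le C\delta^{1/4}$.

Put $\bar p(k,l)=\langle F_{kl}\rangle_\psi$, and suppose $|\bar p(k,l)-g_\omega(k,l)|>2\vartheta$. Then $\|\chi\psi\|^2\ge\vartheta$, and for small $\delta$ also $\|\chi P\psi\|^2\ge\vartheta/4$. By orthonormality and Eqs.~\eqref{eq:rho} and \eqref{eq:conc}, the number of such tame eigenstates is at most
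\begin{equation}
\frac4\vartheta\tr(\chi P)\le e^{L\Sigma+|\beta|\delta^{1/4}N-c_0L+o(L)} .
\end{equation}
For small $\delta$, this is an exponentially small fraction of the window by step 2.

The chain rule and the convexity of relative entropy give
\begin{equation}
\mathcal K\ge(L-1)\,KL(\bar p,\bar p_1\otimes g),
\end{equation}
where $\bar p_1$ is the first marginal of $\bar p$. Fix $I'<I(n,\omega)$. By lower semicontinuity, $KL(\bar p,\bar p_1\otimes g)>I'$ as soon as $\bar p$ is within $2\vartheta$ of $g_\omega$ on a suitable finite set of pairs $(k,l)$, for a suitable $\vartheta$. Choose $\delta$ accordingly. Then $\mathcal K\ge(L-1)I'$ for all tame eigenstates outside an exponentially small fraction of the window.

\emph{4. The remaining eigenstates.} If $\psi$ is not tame, then $\langle n_{\max}\rangle_\psi\ge2\eta\delta N$. For $0<\gamma<\ln(1+1/n)$ we have $\E_ge^{\gamma n_{\max}}=O(L)$. Equation~\eqref{eq:DV} gives $\mathcal K\ge2\gamma\eta\delta N-O(\ln L)$. Together with step 3, this proves the first assertion for $|\omega|<2$.

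\emph{5. The explicit constant.} For $\omega\le4\eta/(1+4\eta)$, we show that the eigenstates of step 4 are exponentially rare. They may host a soliton \cite{Chatterjee}, whose energy gain must be compared with its cost in entropy. We first claim that
\begin{equation}
\beta/2\eta<\mu-2|\beta|.
\label{eq:nosoliton}
\end{equation}
This is obvious for $\omega<0$. For $\omega>0$, the product $(\mu-\beta\omega_k)\bar n_k$ increases with $\omega_k$, and $\int\omega_k=0$. Hence $\mu n\omega>\beta\int\omega_k^2\bar n_k$. By convexity, the even part of $\bar n_k$ as a function of $\omega_k$ increases with $|\omega_k|$, so $\int\omega_k^2\bar n_k\ge n\int\omega_k^2=2n$. Thus $2\beta<\mu\omega\le4\eta\mu/(1+4\eta)$, which is Eq.~\eqref{eq:nosoliton}.

Choose $\gamma>0$ with $0\le(\beta+\gamma)/2\eta<\mu-2|\beta|$. In $\varrho$, each $n_j$ is geometric with ratio at most $e^{-(\mu-2|\beta|)}$, so $\tr(\varrho\,e^{(\beta+\gamma)n_{\max}/2\eta})=O(L)$. Jensen's inequality and the Golden-Thompson inequality $\tr e^{A+B}\le\tr e^Ae^B$ on the $N$-particle space, with Eqs.~\eqref{eq:Vmax} and \eqref{eq:rho}, give
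\begin{align}
\sum_\psi e^{\beta E_\psi+\gamma\langle V\rangle_\psi}
&\le\tr\big(e^{\beta T}e^{(\beta+\gamma)V}\big)\notag\\
&\le e^{L\Sigma+\beta\omega N+o(L)} .
\end{align}
At most $e^{L\Sigma-\gamma\delta N+o(L)}$ eigenstates in the window therefore fail to be tame. Steps 2 and 3 now prove the second assertion.

\emph{6. The case $\omega\ge2$.} Let $Y(\bn)=\sum_{\bmm}|T_{\bmm\bn}|$, which is the sum over bonds of $\sqrt{n_j(n_{j+1}+1)}+\sqrt{n_{j+1}(n_j+1)}$. Then $\langle T\rangle_\psi\le\langle Y\rangle_\psi$. Since $\E_g\sqrt{n_j}=\frac n{1+n}\E_g\sqrt{n_j+1}$, each bond has mean $n\omega_c$, where
\begin{equation}
\omega_c=\frac2{1+n}\big(\E_g\sqrt{n_j+1}\big)^2<2 .
\end{equation}
Take $Z=\gamma(Y+n_{\max}/2\eta)$ in Eq.~\eqref{eq:DV}, and separate even bonds, odd bonds and $n_{\max}$ by H\"older's inequality. For small $\gamma>0$ this gives
\begin{equation}
\mathcal K\ge\gamma(\omega-\omega_c)N-C\gamma^2L-o(L),
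\end{equation}
which is extensive for every eigenstate in the window. \qed

\section{Statistics of Fock configurations}
\label{app:stat}

From now on, $m=1+n$ and $\Lambda=1+1/n$, so that $v=m^2/\Lambda\ge1/\Lambda$. The hypothesis of Theorem~\ref{thm:law} reads $\Lambda^{10}/L\to0$. Constants $C$ do not depend on $N$, $L$ or $U$. The symbols $\Pb$ and $\|\cdot\|_p$ refer to the uniform average $\E$, which is $g^{\otimes L}$ conditioned on $\sum_jn_j=N$. Define
\begin{equation}
\xi=\frac{V-\bar E}{\sqrt{\var V}},\qquad \zeta=\sqrt L\Big(\frac W{\E W}-1\Big).
\end{equation}

\begin{lemma}
\label{lem:stat}
(i) $\|n_j\|_p\le C_pm$.

(ii) Let $F$ be a sum of $O(L)$ terms, each depending on boundedly many sites, with each site entering boundedly many terms. If the terms have uniformly bounded moments of every order under $\E_g$, then $\|F-\E_gF\|_p$ and $\|F-\E F\|_p$ are at most $C_p\sqrt L$.

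(iii) $\E W\simeq2vL$ and $\var V\simeq U^2v^2L$. The pair $(\xi,\zeta)$ converges in law, with all moments, to two independent standard normal variables.
\end{lemma}

\begin{proof}
We use the conditioning method for sums of independent variables \cite{Holst}. Under $\E_g$, the variable $u_j=(n_j-n)/\sqrt v$ has $L^p$ norms $O(\sqrt\Lambda)$. The characteristic function of $g$ has modulus $[1+4v\sin^2(\theta/2)]^{-1/2}$. For $M\ge2$ and $\theta=t/\sqrt{Mv}\in[-\pi,\pi]$, its $M$th power is at most $(1+2t^2/\pi^2)^{-1}$. Fourier inversion and dominated convergence then give the local central limit theorem for sums of $M\ge\delta L$ occupations, uniformly in the value of the sum. Consequently, the marginal of $\E$ on any $L-M$ sites has density
\begin{equation}
\sqrt{L/M}\,\exp\Big[-\frac{(\sum'u_j)^2}{2M}\Big]+o(1)
\label{eq:density}
\end{equation}
with respect to the product law, where $\sum'$ runs over those sites. This density is bounded, which proves (i).

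For (ii), split the terms into boundedly many groups, each with disjoint supports covering at most $L/2$ sites. Under $\E_g$, Rosenthal's inequality \cite{BLM} bounds each centred group by $C_p\sqrt L$. Equation~\eqref{eq:density} transfers the bound to $\E$.

For (iii), direct counting gives $\E W=2(L-1)N(N+L)/[L(L+1)]$. Let $u_j'=[\binom{n_j}2-2nn_j+n^2]/v$. From $\E_g\binom{n_j}k=n^k$, the variables $u_j$, $u_j'$ and $u_ju_{j+1}$ form a centred orthonormal family under $\E_g$. Their $L^p$ norms are $O(\Lambda)$. When $\sum_jn_j=N$, we have, up to additive constants,
\begin{align}
V&=Uv\textstyle\sum_ju_j',\\
W&=2v\textstyle\sum_ju_ju_{j+1}-(2n+1)\sqrt v\,(u_1+u_L).
\end{align}
The boundary term is $O(\Lambda v)=o(v\sqrt L)$ in every $L^p$.

Restrict the three sums $L^{-1/2}\sum u_j$, $L^{-1/2}\sum u_j'$ and $L^{-1/2}\sum u_ju_{j+1}$ to the first $(1-\delta)L$ sites. Under $\E_g$ they converge to independent normal variables of variance $1-\delta$, by the central limit theorem for one-dependent arrays; Lyapunov's condition holds because $\Lambda^4/L\to0$. The density \eqref{eq:density} involves only the first sum, so the other two have the same limit under $\E$. The omitted sites contribute at most $C\sqrt\delta$ in $L^2$, and we let $\delta\to0$. Finally, the argument for (ii) bounds the $L^p$ norms of the full sums by $C_p(1+\Lambda L^{1/p-1/2})$. This is bounded for $p\ge4$, so all moments converge.
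\end{proof}

\section{Return amplitudes of Fock states}
\label{app:return}

Let $\tilde H=(H-\bar E)/\sigma$. In the state $\ket\bn$, its mean and variance are
\begin{equation}
y=\sqrt\lambda\,\xi,\qquad b=(1-\lambda)\big(1+\zeta/\sqrt L\big)\ge0 .
\label{eq:yb}
\end{equation}
Define the functions of $\bn$
\begin{equation}
\phi_t=\braket{\bn|e^{it\tilde H}|\bn},\qquad
\phi^\Pi_t=\braket{\Pi\bn|e^{it\tilde H}|\bn},
\end{equation}
and set $\phi_t^0=e^{ity-bt^2/2}$ and $\err=\Lambda^5(\sqrt\lambda/L+L^{-3/2})$.

\begin{lemma}
\label{lem:return}
There is a number $c_4=O(\Lambda^4/L)$, independent of $\bn$ and $t$, such that
\begin{equation}
\|\phi_t-(1+c_4t^4)\phi^0_t\|_2+\|\phi_t^\Pi\|_2\le C(1+|t|)^9\err .
\end{equation}
Moreover, $\Pb(\bn=\Pi\bn)=o(L^{-2})$.
\end{lemma}

\begin{proof}
We derive a differential equation for $\phi_t$, in the spirit of Tikhomirov's method \cite{Tikhomirov}. For operators on the full $N$-particle space, $\|\cdot\|_p$ denotes the Schatten norm with normalized trace. It is unitarily invariant, obeys H\"older's inequality, and agrees with the previous notation on diagonal operators. The diagonal part in the Fock basis satisfies $\|\diag O\|_2\le\|O\|_2$.

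Call an operator \emph{local} if it is a number-conserving polynomial in $a_j/\sqrt m$ and $a_j^\dagger/\sqrt m$ on boundedly many consecutive sites, with bounded degree and coefficients. Call it \emph{extensive} if it is a sum of local operators, boundedly many per site. A monomial maps distinct Fock states to multiples of distinct Fock states. Hence Lemma~\ref{lem:stat}(i) bounds all Schatten norms of finite order of a local operator. By Lemma~\ref{lem:stat}(iii), $H/\sigma=\Lambda L^{-1/2}G$ with $G$ extensive. Put $\tau=\Lambda t/\sqrt L$ and $\UU=e^{i\tau G}$.

\emph{1. Expansion.} We claim that for each extensive $O$ and each integer $r\ge0$, there are diagonal extensive operators $F_k$, independent of $\tau$, with
\begin{equation}
\Big\|\diag(O\UU)-\sum_{k<r}\tau^kF_k\diag\UU\Big\|_2\le CL|\tau|^r .
\label{eq:claim}
\end{equation}
For $r=0$ this is the triangle inequality. For $r\ge1$, consider a monomial $M$ of $O$. If it is diagonal, then $\diag(M\UU)=M\diag\UU$. Otherwise $[n_j,M]=dM$ for some site $j$ in its support and some integer $d\ne0$. Since $\diag[n_j,M\UU]=0$,
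\begin{equation}
\diag(M\UU)=d^{-1}\diag\big[M(\UU n_j\UU^\dagger-n_j)\UU\big].
\end{equation}
Expand $\UU n_j\UU^\dagger-n_j$ in $\tau$ up to order $r-1$. The nested commutators $\ad_G^kn_j$ with $k\ge1$ are local, and the remainder has $4$-norm at most $|\tau|^r\|\ad_G^rn_j\|_4/r!$. Summing over monomials gives
\begin{equation}
\diag(O\UU)=\diag O\,\diag\UU+\sum_{k=1}^{r-1}\tau^k\diag(O_k\UU),
\end{equation}
up to $CL|\tau|^r$ in $2$-norm, with $O_k$ extensive. Induction on $r$ proves Eq.~\eqref{eq:claim}.

\emph{2. Differential equation.} Take $O=iG$ and $r=4$, so that $\diag(O\UU)=\partial_\tau\diag\UU$. Comparing Taylor coefficients at $\tau=0$ shows that $F_k(\bn)$ is $i^{k+1}/k!$ times the $(k+1)$th cumulant of $G$ in $\ket\bn$. These cumulants are therefore extensive. Writing $k_3,k_4$ for the cumulants of $\tilde H$ in $\ket{\bn}$,
\begin{equation}
\partial_t\phi_t=\big(iy-bt-\tfrac i2k_3t^2+\tfrac16k_4t^3\big)\phi_t+R_t,
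\end{equation}
with $\|R_t\|_2\le C\Lambda^5L^{-3/2}t^4$.

Since $k_4$ is $\Lambda^4L^{-2}$ times an extensive function, $c_4=\E k_4/24$ is $O(\Lambda^4/L)$, and $\|k_4-24c_4\|_2\le C\err$ by Lemma~\ref{lem:stat}(ii). The chain is bipartite, so $\braket{\bn|T^3|\bn}=0$ and
\begin{align}
\sigma^3k_3&=\sum_{\bmm}|T_{\bmm\bn}|^2[V(\bmm)-V(\bn)]\notag\\
&=U\Big[W-\sum_{j=1}^{L-1}(n_j-n_{j+1})^2\Big].
\end{align}
The first form has zero mean by symmetry. The second, with Lemma~\ref{lem:stat}, gives $\|k_3\|_2\le CUm^2\sqrt L/\sigma^3\le C\Lambda^2\sqrt\lambda/L$. As $|\phi_t|\le1$, we obtain
\begin{equation}
\phi_t=\phi_t^0+\int_0^t\frac{\phi^0_t}{\phi^0_{t'}}\big(4c_4t'^3\phi_{t'}+R'_{t'}\big)\,dt',
\end{equation}
with $\|R_t'\|_2\le C(1+|t|)^4\err$. The ratio under the integral has modulus at most one because $b\ge0$. Hence $\|\phi_t-\phi_t^0\|_2\le C(|c_4|+\err)(1+|t|)^5$. Inserting this once more, and using $c_4^2\le C\err$, gives the bound on $\phi_t$.

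\emph{3. Reflection.} Duhamel's formula reads
\begin{equation}
[n_j,\UU]=i\int_0^\tau e^{i\tau'G}[n_j,G]\,e^{i(\tau-\tau')G}d\tau' .
\end{equation}
Iterating it writes $[n_j,[n_k,[n_l,\UU]]]$ as a sum over ordered partitions of the three indices into $p\le3$ blocks. Each term is a $p$-fold time integral of a product of unitaries and $p$ local operators, so its $2$-norm is at most $C|\tau|^p$. It vanishes unless the sites of each block lie on one bond, which leaves $O(L^p)$ index triples.

Sum the squared $2$-norms of these commutators over $j,k,l$. The result is at most $C\sum_{p\le3}(L\tau^2)^p$, and it equals $\E\sum_{\bmm}|\bmm-\bn|^6|\UU_{\bmm\bn}|^2$. Keeping only $\bmm=\Pi\bn$, and writing $X=|\bn-\Pi\bn|^2$, gives
\begin{equation}
\E\big[X^3|\phi_t^\Pi|^2\big]\le C\Lambda^6(1+|t|)^6 .
\end{equation}
We have $\E_gX=4v\lfloor L/2\rfloor$. Lemma~\ref{lem:stat}(ii) with $p=6$, applied to $X/m^2$, gives $\Pb(X\le vL)\le C\Lambda^6L^{-3}=o(L^{-2})$. This covers the event $\bn=\Pi\bn$. Splitting according to whether $X\le vL$, we find $\|\phi_t^\Pi\|_2^2\le C\Lambda^9L^{-3}(1+|t|)^6$.
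\end{proof}

\section{Proof of Theorem~\ref{thm:law}}
\label{app:law}

Let $A(\bn)=\braket{\bn|(1-\Pi)f(\tilde H)|\bn}$. It equals $\braket{\alpha|f(\tilde H)|\alpha}$ if $\bn\ne\Pi\bn$ and vanishes otherwise, so $0\le A\le\sup f$. With $w=A/\E A$, the last statement of Lemma~\ref{lem:return} gives $\Delta=\E[w\ln w]+o(L^{-2})$.

Let $\FF(y,b)$ be the average of $f$ over a normal law with mean $y$ and variance $b$. All its derivatives are bounded for $b\ge0$, and
\begin{equation}
\partial_b\FF=\tfrac12\partial_y^2\FF,\qquad\FF(y,1)=e^{xy-\nu y^2/2}.
\end{equation}
The derivatives $h_k=\partial_y^k\FF(0,1)$ are therefore $h_0=1$, $h_1=x$, $h_2=x^2-\nu$ and $h_4=h_2^2-4\nu h_2-2\nu^2$. Integrating Lemma~\ref{lem:return} against the Fourier transform of $f$ yields
\begin{equation}
\big\|A-\FF(y,b)-c_4\partial_y^4\FF(y,b)\big\|_2\le C\err .
\label{eq:A}
\end{equation}
Passing to subsequences, we may assume that $x$ and $\lambda$ converge.

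\emph{Case $\lambda\to\lambda_0>0$.} Both $c_4$ and $\err$ tend to zero. By Eq.~\eqref{eq:yb} and Lemma~\ref{lem:stat}, $A$ converges in law to $\FF(\sqrt{\lambda_0}\,\xi,1-\lambda_0)$ with $\xi$ standard normal. This function is the density, relative to the standard normal law, of a normal law with mean $\sqrt{\lambda_0}\,x$ and variance $1-\nu\lambda_0$. By bounded convergence, $\Delta$ tends to the relative entropy of these two laws. That is the first term of Eq.~\eqref{eq:law}, which is positive, while the other two terms vanish in the limit.

\emph{Case $\lambda\to0$.} The right side of Eq.~\eqref{eq:law} is comparable to
\begin{equation}
\rho^2=\lambda x^2+\lambda^2+h_2^2/L+L^{-2}.
\end{equation}
Since $x^2+h_2^2$ is bounded away from zero, $\lambda/L\le C(L^{-1}+\lambda)\rho^2=o(\rho^2)$. Also $\err=\Lambda^5L^{-1/2}(\sqrt{\lambda/L}+L^{-1})=o(\rho)$.

Expand Eq.~\eqref{eq:A} about $(y,b)=(0,1)$. In $L^2$, the term $c_4\partial_y^4\FF$ is a constant plus $O(\err)$. The third-order remainder of $\FF$ is $O(\lambda^{3/2}+L^{-3/2})=o(\rho)$. Likewise, $y(b-1)$, $\lambda\zeta/\sqrt L$ and $(b-1)^2-\zeta^2/L$ are $o(\rho)$. Therefore $\E A\to1$ and $\|w-1-Q\|_2=o(\rho)$, where
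\begin{multline}
Q=x\sqrt\lambda\,\xi+\frac{h_2\lambda}2(\xi^2-1)\\
+\frac{h_2}{2\sqrt L}\,\zeta+\frac{h_4}{8L}(\zeta^2-\E\zeta^2).
\end{multline}
By Lemma~\ref{lem:stat}(iii), the Gram matrix of these four functions of $\xi$ and $\zeta$ tends to the diagonal matrix with entries $1,2,1,2$, and $Q/\rho$ is bounded in $L^4$. Hence $(w-1)^2/\rho^2$ is uniformly integrable, and $w\to1$ in probability.

The function $w\ln w-w+1$ lies between $0$ and $(w-1)^2$, and is asymptotic to $(w-1)^2/2$ as $w\to1$. Consequently,
\begin{equation}
\Delta=\frac{\lambda x^2}2+\frac{h_2^2\lambda^2}4+\frac{h_2^2}{8L}+\frac{h_4^2}{64L^2}+o(\rho^2).
\end{equation}
Finally, $h_2^2=\nu^2+O(x^2)$ and $h_4^2=4\nu^4+O(|h_2|)$. The corresponding errors obey $\lambda^2x^2\le\lambda\rho^2$ and $|h_2|/L^2\le\rho^2/\sqrt L$. Since $-\nu\lambda-\ln(1-\nu\lambda)=\nu^2\lambda^2/2+O(\lambda^3)$, this is Eq.~\eqref{eq:law}. \qed

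\end{document}
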